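\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sas}{{S\alpha S}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathbf Y}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mubms}{{\mu^{BMS}}}

\begin{document}

\title[Superrigidity of Stable Fields]{Superrigidity of Stable Random Fields Generated by Boundary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stationary symmetric $\alpha$-stable ($\sas$) random field generated by the boundary action of a hyperbolic group remembers, as an abstract measure-preserving system, the geometry from which it was built. The field determines its Poisson process of horospheres, and every factor map onto it from a mixing Poisson suspension comes from a map of the base spaces. Two such fields are isomorphic if and only if the two metrics are roughly similar, and none of them is a factor of an i.i.d.\ field. For torsion-free hyperbolic groups with property (T), these fields are $W^*$-superrigid. We also deduce that the ideal Poisson--Voronoi tessellation of hyperbolic space is not a factor of a Poisson point process on that space. In contrast, the fields generated by the double boundary with its Bowen--Margulis--Sullivan measure are factors of i.i.d.\ for every non-elementary hyperbolic group.
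\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the isomorphism problem for stationary stable random fields. A stationary field $\Y=\{Y_g\}_{g\in G}$ on a countable group defines a probability-preserving action of $G$ on $(\R^G,\PP_\Y)$. We call $\Y$ a \emph{factor} of $\Y'$ if a measurable equivariant map carries $\PP_{\Y'}$ to $\PP_\Y$, and call the fields \emph{isomorphic} if the map can be chosen invertible. No linearity or regularity is required of the map.

By Rosi\'nski's theorem \cite{Ros}, a stationary $\sas$ field with $0<\alpha<2$ is generated by a non-singular $G$-action, and one wants to know how much of that action is visible in the dynamics of the field. Ergodicity and weak mixing see only whether the action is null. This was shown for $\mathbb Z$ and $\mathbb Z^d$ in \cite{Sam,WRS}, and for amenable groups by Mj, Roy and Sarkar \cite{MRS} and Avraham-Re'em \cite{Avr}. Avraham-Re'em and E.~Roy \cite{AR} have now treated arbitrary groups. In \cite{MRS} one also finds two families of geometric examples, coming from the boundary and the double boundary of a hyperbolic group. Both are proved there to be ergodic, and the authors ask what role type $III$ plays. We show that the two families behave in opposite ways, and that the first remembers the whole non-singular action, including its type.

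Let $G$ act properly by isometries on a proper, roughly geodesic, Gromov hyperbolic space $(H,d)$. Fix $o\in H$, put $|g|=d(o,go)$, and write $(\cdot|\cdot)$ for the Gromov product at $o$. A quasi-invariant probability measure $\nu$ on $\partial H$ is \emph{quasiconformal} of dimension $v>0$ if
\begin{equation}\label{e:qc}
\frac{d(g_*\nu)}{d\nu}(\xi)\asymp \exp\big(v(2(go|\xi)-|g|)\big)
\end{equation}
with uniform constants. It is \emph{conical} if almost every $\xi$ lies, for some $r$, in the shadow $S_r(g)=\{\xi:(go|\xi)\ge |g|-r\}$ for infinitely many $g$. A \emph{boundary field} is a stationary $\sas$ field generated by $G\curvearrowright(\partial H,\nu)$, where $\nu$ is non-atomic, quasiconformal and conical. For non-elementary $G$ this covers the following measures (compare \cite{MRS,BF}):
\begin{enumerate}
\item Patterson--Sullivan measures of hyperbolic groups \cite{Coo};
\item Patterson--Sullivan measures of non-cocompact actions that are carried by the conical limit set, as for Kleinian groups of divergence type \cite{Sul};
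\item hitting measures of symmetric, finitely supported, generating random walks on hyperbolic groups \cite{BHM};
\item the Patterson--Sullivan measures of Anosov subgroups studied in \cite{DK}.
\end{enumerate}

A boundary field is a series over the points of a Poisson process $\eta$ on the Maharam extension $X=\partial H\times(\R\setminus\{0\})$; see Section~\ref{s:prelim}. Geometrically, $X$ is a space of signed horospheres. Our main result is the following.

\begin{theorem}\label{t:A}
Let $\Y$ be a boundary field and $\eta$ its Poisson process.
\begin{enumerate}
\item $\eta$ is a measurable function of $\Y$.
\item Let $G$ preserve a standard $\sigma$-finite space $(T,\tau)$ whose Poisson process $\omega$ is mixing. Every factor map from $\omega$ onto $\eta$ has the form $\omega\mapsto\theta(\omega\cap T_0)$, where $T_0\subset T$ is invariant and $\theta:T_0\to X$ is equivariant and measure-preserving.
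\item If $\Y$ is a factor of a mixing stationary $S\beta S$ field, $0<\beta<2$, then the non-singular action generating that field has an invariant subset which factors onto $(\partial H,\nu)$.
\item $\Y$ is mixing, but it is not a factor of any i.i.d.\ field.
\end{enumerate}
\end{theorem}
\noindent See Theorems~\ref{t:recover} and~\ref{t:rigid} and Corollary~\ref{c:base}. This leads to a complete classification for hyperbolic groups.

\begin{theorem}\label{t:B}
Let a non-elementary hyperbolic group $G$ act properly and cocompactly on $(H,d)$ and $(H',d')$, with Patterson--Sullivan measures $\nu,\nu'$ on $\partial G$ of dimensions $v,v'$. Let $\Y,\Y'$ be boundary fields for $\nu,\nu'$ with trivial sign cocycles, and with arbitrary stability indices and kernels. The following are equivalent.
\begin{enumerate}
\item $\Y$ is a factor of $\Y'$.
\item $\Y$ and $\Y'$ are isomorphic.
\item $\nu$ and $\nu'$ are equivalent.
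\item The metrics are roughly similar: $\sup_g|v\,d(o,go)-v'd'(o',go')|<\infty$.
\end{enumerate}
\end{theorem}

For instance, distinct points of the Teichm\"uller space of a closed surface give fields neither of which is a factor of the other. Section~\ref{s:boundary} has three further consequences. Type $III_1$ is characterized by the absence of symmetries of the field other than $\pm\Y$ (Corollary~\ref{c:type}). The ideal Poisson--Voronoi tessellation of \cite{DCELU}, by construction a limit in law of factors of Poisson processes on $\mathbb H^n$, is not itself such a factor (Corollary~\ref{c:ipvt}). Finally, for torsion-free hyperbolic groups with property (T), the $II_1$ factor of a boundary field determines both the group and the field (Theorem~\ref{t:wstar}).

For the double boundary the conclusion is reversed (see Section~\ref{s:double}).

\begin{theorem}\label{t:C}
Let a non-elementary hyperbolic group $G$ act properly and cocompactly on $H$. The Poisson process of geodesics with intensity $\mubms$ and independent uniform labels is a factor of i.i.d. So is every stationary $\sas$ field with trivial sign cocycle generated by $G\curvearrowright(\partial^2G,\mubms)$.
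\end{theorem}

For $\mathbb Z$-actions, conclusions like Theorem~\ref{t:A}(2) are known under singularity assumptions on the spectrum \cite{Roy09,PR}, or under strong restrictions on the invariant measures of all Cartesian powers of the base \cite{JRR}. Vaes \cite{Vaes} computes centralizers of certain Poisson suspensions of other groups. Spectral singularity is of no use here: the Koopman representation of a boundary field contains a multiple of the regular representation, up to finite stabilizers, because $G$ acts dissipatively on pairs of horospheres.

Our argument has three steps. First, we show by truncation and concentration that in \emph{any} stationary coupling of two Poisson processes on $X$, a horosphere of one process sees nothing unusual in the other, except possibly for a horosphere with the same base point (Theorem~\ref{t:palm}). Second, we resample a small part of the input of a factor map, in the spirit of Popa's deformation/rigidity arguments \cite{Popa}, and find that adding a point to the input never deletes a point of the output. Third, we prove that every monotone map between Poisson processes comes from a point map. For Theorem~\ref{t:C} we adapt the doubling construction of Borb\'enyi, R\'ath and Rokob \cite{BRR} for random interlacements. The shadow lemma replaces the Markov property.

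\subsection{Stable random fields and Poisson suspensions}\label{s:prelim}

Let $G$ preserve a standard $\sigma$-finite space $(T,\tau)$. Its \emph{Poisson suspension} is the action on the standard Borel space $\Omega(T)$ of configurations, with the law of the Poisson process $\omega$ of intensity $\tau$. It is mixing if and only if $\tau(A\cap gB)\to0$ as $g\to\infty$ for all sets $A,B$ of finite measure. We identify simple configurations with sets. Mecke's formula reads
\[
\E\sum_{y\in\omega}\Psi(y,\omega-\delta_y)=\int\E\,\Psi(y,\omega)\,\tau(dy),\qquad\Psi\ge0 .
\]
It implies \emph{insertion tolerance}: an almost sure property of $\omega$ holds for $\omega+\delta_y$ for almost every $(\omega,y)$. Put $D_yN=N(\omega+\delta_y)-N(\omega)$, and let $\omega_p$ be obtained by keeping each point independently with probability $p$. For square-integrable $N,N'$ one has \cite[Section~20.2]{LP}
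\begin{equation}\label{e:cov}
\operatorname{Cov}(N,N')=\int_0^1\!\!\int_T\E\big[\E(D_yN\mid\omega_p)\,\E(D_yN'\mid\omega_p)\big]\,\tau(dy)\,dp .
\end{equation}

Now let $G\curvearrowright(S,\mu)$ be non-singular and put $\rho_g=d(g_*\mu)/d\mu$. A \emph{sign cocycle} is a family $c_g:S\to\{\pm1\}$ with $c_{gh}(s)=c_g(s)c_h(g^{-1}s)$. Given a kernel $f\in L^\alpha(\mu)$, the field generated by these data is $Y_g=\int f_g\,dM$. Here $M$ is an $\sas$ random measure with control measure $\mu$, and $f_g(s)=c_g(s)\rho_g(s)^{1/\alpha}f(g^{-1}s)$. As usual, the supports of the $f_g$ are assumed to cover $S$.

The signed \emph{Maharam extension} is the action on $T=S\times(\R\setminus\{0\})$ given by
\begin{equation}\label{e:mah}
g^{-1}(s,u)=\big(g^{-1}s,\ c_g(s)u/\rho_g(s)\big).
\end{equation}
It preserves $\tau=\mu\otimes\Leb$ and commutes with the scalings $(s,u)\mapsto(s,\lambda u)$. Up to a constant factor, the field is the LePage series (compare \cite{Roy12})
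\begin{equation}\label{e:lepage}
Y_g(\omega)=\sum_{y\in\omega}F(g^{-1}y),\qquad F(s,u)=f(s)\sgn(u)|u|^{-1/\alpha}.
\end{equation}
The series converges almost surely along any exhaustion of $T$ by sets of finite measure that are symmetric in $u$, and the sum does not depend on the exhaustion. Thus $\Y$ is a factor of $\omega$.

If $\Y$ is mixing, then so is $\omega$. Indeed, $(Y_h,Y_{gk})$ converges in law to an independent pair as $g\to\infty$, and the L\'evy measure of such a pair lives on the axes. Hence $\tau(hA_\e\cap gkA_\e)\to0$, where $A_\e=\{|F|\ge\e\}$. The sets $hA_\e$ have finite measure and cover $T$, which gives the criterion above.

\section{Conditions for rigidity}

The two results of this section use no geometry. The first is a form of the mild mixing theorem of Schmidt and Walters \cite{SW}. Call a measure-preserving action on $(T,\tau)$ \emph{recurrent} if there is a set $W$ of finite measure such that, for almost every $y$, we have $gy\in W$ for infinitely many $g$.

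\begin{lemma}\label{l:rec}
Let $G\curvearrowright(T,\tau)$ be recurrent.
\begin{enumerate}
\item[(a)] For measurable $B$, almost every $y\in B$ has $gy\in B$ for infinitely many $g$.
\item[(b)] If $G\curvearrowright(\Omega,\PP)$ is mixing, every invariant measurable function on $T\times\Omega$ is almost everywhere a function of the first coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B_N$ consist of the $y\in B$ with $\#\{g:gy\in B\}\le N$. Then
\[
\int_{B_N}\#\{g:gy\in W\}\,d\tau=\int_W\#\{g:gy\in B_N\}\,d\tau\le N\tau(W),
\]
so $B_N$ is null.

(b) We may assume the function is bounded, and subtract its mean over $\Omega$. This gives an equivariant map $\phi:T\to L^2_0(\Omega)$. Let $w$ be in its essential range, and apply (a) to $\{\|\phi-w\|<\e\}$. We get $\|gw-w\|<2\e$ for infinitely many $g$. By mixing, $\|gw-w\|\to\sqrt2\|w\|$. Since $\e$ is arbitrary, $w=0$.
\end{proof}

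\begin{prop}\label{p:mono}
Let $(T,\tau)$ and $(X,m)$ be standard $\sigma$-finite spaces, with $m$ non-atomic. Suppose that $\Phi:\Omega(T)\to\Omega(X)$ carries the Poisson law of intensity $\tau$ to that of intensity $m$, and that
\begin{equation}\label{e:mono}
\Phi(\omega)\subset\Phi(\omega+\delta_y)\quad\text{for almost every }(\omega,y).
\end{equation}
Then $\Phi(\omega)=\theta(\omega\cap T_0)$ almost surely, for some $T_0\subset T$ and $\theta:T_0\to X$ with $\theta_*(\tau|_{T_0})=m$. If $\Phi$ is equivariant for measure-preserving actions of $G$, then $T_0$ is invariant and $\theta$ is equivariant.
\end{prop}

\begin{proof}
Let $A,B$ range over a countable generating ring of sets of finite measure covering $X$, and put $N_A=\Phi(\omega)(A)$. By \eqref{e:mono}, $\kappa_y=\E[\Phi(\omega+\delta_y)-\Phi(\omega)]$ is a positive measure on $X$ for almost every $y$. It is finite on the ring, since $\int_E\kappa_y(A)\,d\tau\le\E[N_A\,\omega(E)]<\infty$ when $\tau(E)<\infty$.

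If $A$ and $B$ are disjoint, then $\operatorname{Cov}(N_A,N_B)=0$, while the integrand in \eqref{e:cov} is non-negative. So $\E(D_yN_A\mid\omega_p)\,\E(D_yN_B\mid\omega_p)=0$ almost surely, for almost all $y,p$. As $p\to0$, the conditional expectation given $\omega_p$ of an integrable function of $\omega$ tends to its mean in $L^1$. This is clear for bounded functions of the restriction of $\omega$ to a set of finite measure, and such functions are dense. Therefore $\kappa_y(A)\kappa_y(B)=0$, and $\kappa_y$ is concentrated on at most one point.

Put $T_0=\{\kappa_y\neq0\}$ and write $\kappa_y=k(y)\delta_{\theta(y)}$ on $T_0$. These objects are equivariant if $\Phi$ is. By insertion tolerance $\Phi(\omega+\delta_y)$ is simple. So inserting $y\in T_0$ adds the point $\theta(y)$ with probability $k(y)$, and otherwise changes nothing.

A fixed $x\in X$ is almost surely not in $\Phi(\omega)$, so insertion tolerance shows that each fibre of $\theta$ is null. Hence $\theta$ is almost surely injective on $\omega\cap T_0$, and Mecke's formula gives
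\[
\int_{\theta^{-1}A}k\,d\tau=\E\,\#\{y\in\omega\cap\theta^{-1}A:\theta(y)\in\Phi(\omega)\setminus\Phi(\omega-\delta_y)\}\le m(A).
\]
On the other hand, by \eqref{e:cov} and Jensen's inequality,
\[
m(A)=\operatorname{Var}N_A=\int_0^1\!\!\int_{\theta^{-1}A}\E\big[\E(D_yN_A\mid\omega_p)^2\big]\,d\tau\,dp\le\int_{\theta^{-1}A}k\,d\tau .
\]
Equality must hold, so the integrand equals $k(y)$ for almost all $y,p$. Letting $p\to0$ gives $k^2=k$. Thus $k=1$ on $T_0$ and $\theta_*(\tau|_{T_0})=m$. By Mecke's formula again, $\theta(\omega\cap T_0)\subset\Phi(\omega)$. The two processes have the same intensity, so they coincide.
\end{proof}

\section{Truncation and Palm measures}\label{s:palm}

Let $\nu$ be a non-atomic conical quasiconformal measure on $\partial H$. Rescale $d$ so that $v=1$. After removing an invariant null set, \eqref{e:qc} and the cocycle identities hold everywhere. Let $(X,m)$ be the Maharam extension \eqref{e:mah}. We call $\xi$ the \emph{base point} of $x=(\xi,u)$, and put
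\[
W_K=\{(\xi,u)\in X:|u|\le K\},\qquad m(W_K)=2K.
\]
For a configuration $\sigma$, let $\sigma^x$ be obtained by deleting all points with the same base point as $x$. The points of a Poisson process of intensity $m$ almost surely have distinct base points.

We first collect the standard geometric facts that we need.

\begin{lemma}\label{l:geo}
\begin{enumerate}
\item[(a)] If $(\xi,u)\in g_nW_K$ for distinct $g_n\in G$, then $g_no\to\xi$. Hence two points with distinct base points lie together in $gW_K$ for only finitely many $g$.
\item[(b)] The action on $X$ is recurrent, and its Poisson suspension is mixing.
\item[(c)] For each large $r$, $\nu(S_r(g))\asymp e^{-|g|}$, with constants depending on $r$.
\item[(d)] Let $r$ be large, $U\ge0$ a Borel function on $\partial H$, and $b\ge0$. Call $g$ good if the $\nu$-mean of $U$ on $S_r(g)$ is at most $b$. Then $U\le b$ at almost every point that lies in $S_r(g)$ for infinitely many good $g$.
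\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\rho_{g_n}(\xi)\ge|u|/K$, so $(g_no|\xi)\ge|g_n|/2-O(1)\to\infty$.

(b) On $S_r(g)$ we have $\rho_g\asymp e^{|g|}$. As $\nu$ is conical, almost every orbit visits $W_1$ infinitely often. Next, $m(W_K\cap gW_K)^2$ is the measure of the set of pairs in $W_K^2$ lying together in $gW_K$. It tends to zero by (a) and dominated convergence.

(c) This is the shadow lemma \cite{Sul,Coo}. The complement of $g^{-1}S_r(g)$ has uniformly small visual diameter for large $r$, hence measure at most $1/2$. Thus $1/2\le\int_{S_r(g)}\rho_g\,d\nu\le1$.

(d) Suppose that $U\ge b'>b$ on a set $E$ of such points with $\nu(E)>0$, and let $O\supset E$ be open. The good shadows contained in $O$ cover $E$. Select a maximal disjoint subfamily greedily, in order of increasing $|g|$. If $S_r(h)$ meets $S_r(g)$ and $|h|\ge|g|$, hyperbolicity gives $S_r(h)\subset S_{r+2\delta}(g)$, where $\delta$ is the hyperbolicity constant on $H\cup\partial H$. By (c), the selected shadows have total measure at least $c\,\nu(E)$, with $c>0$ independent of $O$. The set $E$ fills at most a fraction $b/b'$ of each. Hence $\nu(O\setminus E)\ge c(1-b/b')\nu(E)$, contradicting outer regularity.
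\end{proof}

For the rest of this section, $(\chi,\eta)$ is a pair of point processes on $X$ with $G$-invariant joint law. We assume that $\eta$ is Poisson of intensity $m$, with law $P$, and that $\chi$ is contained in some Poisson process of intensity $m$. Nothing else is assumed about their dependence. Define finite measures $Q_x$ on $\Omega(X)$ by the disintegration
\[
\E\sum_{x\in\chi}\Psi(x,\eta^x)=\int_X\int\Psi(x,\sigma)\,Q_x(d\sigma)\,m(dx).
\]
Then $Q_{gx}=g_*Q_x$ almost everywhere, and the total mass $q(x)\le1$ of $Q_x$ is the density of the intensity of $\chi$.

The next lemma is the main estimate. A point of $X$ with $|u|\approx e^{-R}$ is sent into a bounded window by all $g$ with $|g|\approx R$. Conditioning on the presence of such a point costs only a factor $e^{O(R)}$, which is too little to bias $\eta$ in $R^2$ different places.

\begin{lemma}\label{l:ac}
For almost every $\xi$ and every $K$, the measure $\int_{|u|\le K}Q_{(\xi,u)}\,du$ is absolutely continuous with respect to $P$.
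\end{lemma}

\begin{proof}
Fix $K$ and a large $r$. By \eqref{e:qc} there are $C_1$ and $K'$, depending on $K$ and $r$, such that for $R\le|g|<R+1$ the set $D=W_{C_1e^{-R}}$ satisfies
\begin{equation}\label{e:D}
\{(\xi,u)\in W_K:\xi\in S_r(g)\}\subset gD\subset W_{K'} .
\end{equation}
The first inclusion uses $\rho_g\asymp e^R$ on $S_r(g)$. The second uses $\rho_{g^{-1}}\ge ce^{-R}$ on all of $\partial H$.

\smallskip\noindent\emph{Step 1: truncation.} Let $A\subset\Omega(X)$ be an event depending only on the points in some $W_L$, and put $a=P(A)$. Define
\[
I(x,x')=\#\{h\in G:hx\in W_{K'},\ hx'\in W_L\},\qquad B_N(x)=\{x'\in W_L:I(x,x')>N\}.
\]
The function $I$ is invariant under the diagonal action. By Lemma~\ref{l:geo}(a), as $N\to\infty$ the set $B_N(x)$ decreases to a set of points with the same base point as $x$. That set is $m$-null. Moreover, $Q_x$-almost every $\sigma$ avoids it and has finitely many points in $W_L$. Consequently
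\[
q_N(x):=\ind\{m(B_N(x))\le1\}\;Q_x\{\sigma\in A:\sigma\cap B_N(x)=\emptyset\}\ \uparrow\ Q_x(A).
\]
Fix $N\ge1$ and $\e>0$, and put $U_N(\xi)=\int_{|u|\le K}q_N(\xi,u)\,du$.

\smallskip\noindent\emph{Step 2: concentration.} Let $V\subset\{g:R\le|g|<R+1\}$ be any set with $|V|\ge R^2$. Let $E$ be the set of $x'\in X$ such that $gx'\in W_L$ for more than $N$ elements $g\in V$. Put
\[
V'=\{g\in V:m(gE\cap W_L)\le1\},\qquad J(\sigma)=\#\{g\in V':g(\sigma\setminus E)\in A\}.
\]
If $x\in D$ and $x'\in E$, then $I(x,x')>N$ by \eqref{e:D}. So $gE\cap W_L\subset B_N(gx)$ for $x\in D$ and $g\in V$. It follows that $q_N(gx)=0$ if $g\notin V'$, and that $q_N(gx)\le Q_x\{\sigma:g(\sigma\setminus E)\in A\}$ if $g\in V'$. Using \eqref{e:D} once more,
\begin{equation}\label{e:sum}
\sum_{g\in V}\int_{S_r(g)}U_N\,d\nu\le\sum_{g\in V}\int_Dq_N(gx)\,dm\le\E\sum_{x\in\chi\cap D}J(\eta^x)\le\E\big[\chi(D)(J(\eta)+N)\big].
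\end{equation}
The last step holds because $\eta$ and $\eta^x$ differ by at most one point, and a point outside $E$ affects at most $N$ terms of $J$.

Let $g\in V'$. The event that $g\eta$ avoids $gE\cap W_L$ has probability at least $1/3$ and is independent of $\eta\setminus E$. Hence $\PP(g(\eta\setminus E)\in A)\le3a$. Now partition $X\setminus E$ by the sets $g^{-1}W_L$, $g\in V$. The restrictions of $\eta$ to the cells are independent, and each enters at most $N$ terms of $J(\eta)$. Finner's inequality \cite{Fin} states that $\E\prod_i\phi_i\le\prod_i\|\phi_i\|_N$ for non-negative functions of independent variables, provided each variable enters at most $N$ of the functions. It yields
\[
\E\,2^{J(\eta)/N}\le(1+3a)^{|V|/N}\le2^{5a|V|/N},
\]
so that $\PP(J(\eta)>(5a+\e)|V|)\le2^{-\e|V|/N}$. Since $\E\chi(D)^2\le m(D)+m(D)^2$, the Cauchy--Schwarz inequality bounds \eqref{e:sum} by
\[
m(D)\big(N+(5a+\e)|V|\big)+|V|\big(m(D)+m(D)^2\big)^{1/2}\,2^{-\e|V|/(2N)} .
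\]
Here $m(D)=2C_1e^{-R}$ and $|V|\ge R^2$. So for all large $R$, uniformly in $V$, this is at most $(5a+2\e)|V|\,m(D)$. Lemma~\ref{l:geo}(c) then gives
\begin{equation}\label{e:mean}
\sum_{g\in V}\int_{S_r(g)}U_N\,d\nu\le C_2(5a+2\e)\sum_{g\in V}\nu(S_r(g)),
\end{equation}
where $C_2$ depends on $K$ and $r$, but not on $A$, $L$, $N$ or $\e$.

\smallskip\noindent\emph{Step 3: differentiation.} Call $g$ bad if the mean of $U_N$ on $S_r(g)$ exceeds $C_2(5a+2\e)$. By \eqref{e:mean}, for large $R$ fewer than $R^2$ bad elements satisfy $R\le|g|<R+1$. Since $\sum_RR^2e^{-R}<\infty$, almost every $\xi$ lies in only finitely many bad shadows.

Let $\Lambda_r$ be the set of points lying in $S_r(g)$ for infinitely many $g$. By Lemma~\ref{l:geo}(d), $U_N\le C_2(5a+2\e)$ almost everywhere on $\Lambda_r$. Letting $\e\to0$ and $N\to\infty$, we obtain
\[
\int_{|u|\le K}Q_{(\xi,u)}(A)\,du\le5C_2\,P(A)\qquad\text{for almost every }\xi\in\Lambda_r .
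\]
This holds simultaneously on a countable generating algebra of such events $A$, and hence for all events by the monotone class theorem. The sets $\Lambda_r$ increase to a conull set, and the lemma follows.
\end{proof}

\begin{theorem}\label{t:palm}
For almost every $x$ we have $Q_x=q(x)P$. That is, for $\Psi\ge0$,
\[
\E\sum_{x\in\chi}\Psi(x,\eta^x)=\int_Xq(x)\,\E\Psi(x,\eta)\,m(dx).
\]
\end{theorem}

\begin{proof}
Put $Q^\e_{(\xi,u)}=\e^{-1}\int_1^{1+\e}Q_{(\xi,\lambda u)}\,d\lambda$. This family is equivariant because scalings commute with $G$. By Lemma~\ref{l:ac} it has a density with respect to $P$, and this density is an invariant function on $X\times\Omega(X)$. By Lemmas~\ref{l:geo}(b) and~\ref{l:rec}(b), it depends only on $x$. So $Q^\e_x$ is a multiple of $P$. Now let $\e\to0$, using the Lebesgue differentiation theorem in $u$ for the events of a countable generating algebra.
\end{proof}

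\section{Stable random fields generated by boundary actions}\label{s:boundary}

\subsection{Superrigidity}

We keep the notation of Section~\ref{s:palm}. Let $\Y=\Y(\eta)$ be a boundary field, given by \eqref{e:lepage} summed along the sets $W_K$, $K\in\mathbb N$.

\begin{theorem}\label{t:recover}
The map $\eta\mapsto\Y(\eta)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\eta,\eta'$ be conditionally independent copies of the Poisson process given $\Y$. They are jointly stationary, and it suffices to show that $\eta=\eta'$.

For $x=(\xi,u)\in\eta$, put $s(x)=\sgn(uu')|u/u'|^{1/\alpha}$ if $\eta'$ has a point $(\xi,u')$, and $s(x)=0$ otherwise. Then
\[
Y_e(\eta^x)+F(x)=Y_e(\eta)=Y_e(\eta')=Y_e(\eta'^{\,x})+s(x)F(x).
\]
Let $\chi$ be either $\{x\in\eta:s(x)<1\}$ or $\{x\in\eta:s(x)>1\}$. The action preserves the ratio $u/u'$, so $(\chi,\eta,\eta')$ is stationary. Apply Theorem~\ref{t:palm} to $(\chi,\eta)$ and to $(\chi,\eta')$. The function $q$ is the same in both cases, so
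\[
\E\sum_{x\in\chi\cap W_K}\sgn F(x)\,\big[\arctan Y_e(\eta'^{\,x})-\arctan Y_e(\eta^x)\big]=0 .
\]
Every term with $F(x)\ne0$ is non-zero and has the sign of $1-s(x)$, which is constant on $\chi$. Hence $\chi$ avoids $\{F\ne0\}$. The translates of this set cover $X$, so $\chi$ is empty. Thus $s\equiv1$ and $\eta\subset\eta'$. By symmetry, $\eta=\eta'$.
\end{proof}

\begin{theorem}\label{t:rigid}
Let $\Phi$ be a factor map from a mixing Poisson suspension over $(T,\tau)$ onto the Poisson suspension over $(X,m)$. Then $\Phi(\omega)=\theta(\omega\cap T_0)$ for an invariant set $T_0$ and an equivariant map $\theta:T_0\to X$ with $\theta_*(\tau|_{T_0})=m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:mono}, we need only prove \eqref{e:mono}. For $0<p<1$, let $\omega_p,\zeta,\zeta'$ be independent Poisson processes of intensities $p\tau$, $(1-p)\tau$, $(1-p)\tau$. Put
\[
\omega=\omega_p+\zeta,\qquad\eta=\Phi(\omega),\qquad\eta'=\Phi(\omega_p+\zeta').
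\]
Let $\chi$ consist of the $x\in\eta$ whose base point is not the base point of any point of $\eta'$.

We claim that $\E\chi(W_K)\to0$ as $p\to1$. Partition $W_K$ into finitely many sets $B_i$ of measure at most $\e$. If $x\in\chi\cap B_i$, then $\eta'^{\,x}=\eta'$, so either $\eta'(B_i)=0$ or $\eta'^{\,x}(B_i)\ge1$. Theorem~\ref{t:palm} for $(\chi,\eta')$ gives
\[
\E\chi(W_K)\le\sum_i\E|\eta(B_i)-\eta'(B_i)|+\sum_im(B_i)^2 .
\]
The second sum is at most $2K\e$. The first tends to zero as $p\to1$, as one sees by approximating $\Phi(\omega)(B_i)$ in $L^1$ by bounded functions of the restriction of $\omega$ to a set of finite measure. This proves the claim.

Let $\mathcal C$ be the space of triples $(\omega_p,\zeta,x)$ with $x\in\Phi(\omega_p+\zeta)$. Give it the law of $(\omega_p,\zeta)$ times counting measure in $x$. This measure is invariant and projects to $m$, so the action on $\mathcal C$ is recurrent. Given such a triple, with $x=(\xi,u)$, and given $\zeta'$, record the ratio $u'/u$ if $\eta'$ has a point $x'=(\xi,u')$, and record $0$ otherwise. This defines an invariant function on $\mathcal C\times\Omega(T)$. The process $\zeta'$ is mixing, so by Lemma~\ref{l:rec}(b) the function does not depend on $\zeta'$.

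Let $\Phi_p(\omega_p)$ be the countable set of atoms of mass one of the measure $\E[\eta\mid\omega_p]$. Equivalently, it is the set of points that belong to $\Phi(\omega_p+\zeta')$ for almost every $\zeta'$. We have just shown that, for $x\in\eta\setminus\chi$, the point $x'$ belongs to $\Phi_p(\omega_p)$. Almost surely $\Phi_p(\omega_p)\subset\eta$, and base points in $\eta$ are distinct, so $x'=x$. Therefore
\[
\eta\setminus\chi\subset\Phi_p(\omega_p)\subset\Phi(\omega_p+\zeta).
\]
By insertion tolerance for $\zeta$, also $\Phi_p(\omega_p)\subset\Phi(\omega+\delta_y)$ for almost all $(\omega_p,\zeta,y)$. So, for almost every $y$,
\[
\E\,\#\big(W_K\cap\Phi(\omega)\setminus\Phi(\omega+\delta_y)\big)\le\E\chi(W_K).
\]
The left side does not depend on $p$. Letting $p\to1$ along a sequence proves \eqref{e:mono}.
\end{proof}

Note that $T_0$ is recurrent, as is witnessed by $\theta^{-1}(W_1)$.

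\begin{cor}\label{c:base}
Statements (3) and (4) of Theorem~\ref{t:A} hold.
\end{cor}

\begin{proof}
Let $\Y$ be a factor of a mixing field generated by $(S,\mu)$, and let $T$ be the Maharam extension of $S$. The Poisson process on $T$ is mixing, and it factors onto $\eta$ by Theorem~\ref{t:recover}. Let $\theta:T_0\to X$ be given by Theorem~\ref{t:rigid}.

Fix $\lambda\ne0$ and $K$. Consider the set of $(s,u)$ for which $\theta(s,u)$ and $\theta(s,\lambda u)$ are both defined, lie in $W_K$, and have distinct base points. By Lemma~\ref{l:geo}(a), its points return to it only finitely often. So it is null by Lemma~\ref{l:rec}(a). By Fubini's theorem, the base point of $\theta(s,u)$ is almost everywhere a function $\pi(s)$ of $s$ alone. It is defined on the invariant set $S_0$ of those $s$ whose fibre meets $T_0$ in positive measure. The map $\pi$ is equivariant, and $\pi_*(\mu|_{S_0})$ has the same null sets as $\nu$ because $\theta$ is measure-preserving. This is (3).

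The field $\Y$ is mixing by Lemma~\ref{l:geo}(b). Every i.i.d.\ field is a factor of the Poisson process on $G\times(0,\infty)$. That space has a fundamental domain, so by Lemma~\ref{l:rec}(a) it has no recurrent invariant subset of positive measure. This gives (4).
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The equivalence of (3) and (4) is known; see \cite{Fur02,BHM,Gar}. Clearly (2) implies (1).

Assume (1), and let $\theta:T_0\to X$, with $T_0\subset X'$, be given by Theorems~\ref{t:recover} and~\ref{t:rigid}. Apply Lemma~\ref{l:rec}(a) to the sets $W'_K\cap\theta^{-1}W_K$. For almost every $y\in T_0$ we find $K$ and distinct $g_n$ with $y\in g_nW_K'$ and $\theta(y)\in g_nW_K$. By Lemma~\ref{l:geo}(a), both base points equal the limit of $g_n$ in $\partial G$. So $\theta$ preserves base points, and $\nu\ll\nu'$. As $\nu'$ is ergodic \cite{BF}, (3) follows.

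If (3) holds, then $(\xi,u)\mapsto(\xi,u\,\frac{d\nu'}{d\nu}(\xi))$ is an equivariant measure-preserving bijection from $X'$ to $X$. Now (2) follows from Theorem~\ref{t:recover}.
\end{proof}

With trivial sign cocycle, $X$ consists of two invariant halves $X_\pm=\{\pm u>0\}$. Recall that an ergodic action on $(\partial H,\nu)$ has type $III_1$ exactly when the action on $X_+$ is ergodic.

\begin{cor}\label{c:type}
Let $\Y$ be a boundary field with trivial sign cocycle and ergodic $\nu$. The boundary action has type $III_1$ if and only if $\Y\mapsto\pm\Y$ are the only factor maps from $\Y$ to itself.
\end{cor}

\begin{proof}
As in the preceding proof, such a map is induced by $\theta(\xi,u)=(\xi,\lambda u)$, where $\lambda$ is an invariant function on $T_0$. In type $III_1$, the set $T_0$ is a union of halves and $\lambda$ is constant on each. Then $\theta_*(m|_{T_0})=m$ forces $T_0=X$, and $\lambda\equiv1$ or $\lambda\equiv-1$. In any other type there is a non-trivial invariant set that is symmetric in $u$. Changing the sign of $u$ on this set alone gives a third automorphism.
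\end{proof}

\begin{cor}\label{c:ipvt}
For $n\ge2$, the ideal Poisson--Voronoi tessellation of $\mathbb H^n$ is not an isometry-equivariant factor of a homogeneous Poisson process on $\mathbb H^n$, even one with independent marks.
\end{cor}

\begin{proof}
By \cite[Theorems~1.2 and~1.3]{DCELU}, the tessellation is built equivariantly from a Poisson process $\eta_+$ on $\partial\mathbb H^n\times(0,\infty)$ of intensity $\nu\otimes\Leb$, where $\nu$ is the uniform measure. In the ball model, the cell of $(\xi,u)\in\eta_+$ is the set of $z$ at which this point minimizes $u|z-\xi|^{2(n-1)}$, and its unique end is $\xi$.

The tessellation determines $\eta_+$. Indeed, a wall determines the ratio of the values of $u$ on its two sides, so all ratios are determined. The scale is fixed by the fact that the $k$-th smallest value is asymptotic to $k$.

Now restrict to a torsion-free cocompact lattice $G$. A marked Poisson process on $\mathbb H^n$ is then an i.i.d.\ field on $G$. If $\eta_+$ were a factor of it, two independent copies of $\eta_+$ would make the Poisson process on $X$ a factor of i.i.d. This contradicts Theorem~\ref{t:A}(4).
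\end{proof}

\subsection{Connections to von Neumann algebras}

The algebra used in \cite{PRoy,MRS} is the crossed product of the non-singular action. We consider the crossed product of the field itself, $M(\Y)=L^\infty(\R^G,\PP_\Y)\rtimes G$. The next theorem combines our results with theorems of Popa and of Popa and Vaes.

\begin{theorem}\label{t:wstar}
Let $G$ be a non-elementary torsion-free hyperbolic group with property (T), and let $\Y$ be a boundary field on $G$. If $M(\Y)\cong L^\infty(\Omega')\rtimes G'$ for a free ergodic probability-preserving action of any countable group $G'$, then $G\cong G'$ and the actions are conjugate.

In particular, for fields as in Theorem~\ref{t:B}, $M(\Y)\cong M(\Y')$ if and only if the metrics are roughly similar after an automorphism of $G$. Thus $M(\Y)$ determines the boundary action and its Krieger type.
\end{theorem}

\begin{proof}
The action defined by $\Y$ is mixing, and hence free because $G$ is torsion-free. For free ergodic probability-preserving actions of $G$, the crossed product has a unique Cartan subalgebra up to unitary conjugacy \cite{PV}. So there is an orbit equivalence $\Delta:\Omega(X)\to\Omega'$.

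We use Popa's cocycle superrigidity theorem \cite{Popa} in the form of \cite[Theorem~1.3, Proposition~1.4]{Fur07}. Suppose that a weakly mixing action of a property (T) group is malleable, meaning that the flip of its square can be joined to the identity within the centralizer of the diagonal action. Then every cocycle with countable target is cohomologous to a homomorphism. The same holds for any factor over which the action is relatively weakly mixing.

The Poisson suspension over $X\times[0,1)$ is mixing. It is malleable, since its square is the suspension over $X\times\R/2\mathbb Z$ and the rotations of the circle join the identity to the flip. It is relatively weakly mixing over $\Omega(X)$, since the relative square is the mixing suspension over $X\times[0,1)^2$.

Untwisting the cocycle of $\Delta$, we obtain a homomorphism $\varrho:G\to G'$ and a map $\Delta'$ with $\Delta'(\eta)\in G'\Delta(\eta)$ and $\Delta'(g\eta)=\varrho(g)\Delta'(\eta)$. The map $\Delta'$ is piecewise a measure-preserving injection. A non-trivial element of $\ker\varrho$ would make it constant, by mixing. So $\varrho$ is injective, and by freeness so is $\Delta'$. Hence $\Delta'$ is an isomorphism of probability spaces. It sends orbits onto orbits, so $\varrho$ is onto. The remaining assertions follow from Theorem~\ref{t:B}.
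\end{proof}

\section{Double boundary actions and factors of i.i.d.}\label{s:double}

Let $G$ act properly and cocompactly on $H$, with $v=1$ and Patterson--Sullivan measure $\nu$. We use the estimate $\#\{g:|g|\le R\}\le Ce^R$ of \cite{Coo}. We also use that $\mubms$ is an invariant measure on $\partial^2G$ with density comparable to $e^{2(\xi|\zeta)}$ with respect to $\nu\otimes\nu$ \cite{Fur02,BF}. Below, the constants $C$ do not depend on $n$.

\subsection{Geodesic segments}

Let $G$ act on $\partial^2G\times\R$ by
\[
g^{-1}(\xi,\zeta,t)=(g^{-1}\xi,\ g^{-1}\zeta,\ t-\log\rho_g(\zeta)).
\]
This action preserves $M=\mubms\otimes\Leb$ and commutes with the translations $z\mapsto z+s$ in $t$; compare \cite{BF}. For a large constant $C_0$, put
\[
\mathcal U=\{(\xi,\zeta,t):(\xi|\zeta)\le C_0,\ |t|\le C_0\},\qquad\gamma(z)=\{g\in G:g^{-1}z\in\mathcal U\}.
\]
By \eqref{e:qc}, $-\log\rho_g(\zeta)$ is a Busemann function at $\zeta$ evaluated at $go$, up to bounded error. By cocompactness, $\gamma(z)$ is therefore non-empty and of uniformly bounded diameter. Moreover, $t\mapsto\gamma(\xi,\zeta,t)o$ follows a rough geodesic from $\xi$ to $\zeta$ at unit speed, up to uniformly bounded error. When $(\xi|\zeta)$ is bounded, it is within bounded distance of $o$ at time $0$.

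Let $\mathcal P$ be the set of non-empty subsets of $G$ obeying this diameter bound, and let $\mathbb T=\R/\mathbb Z$. A \emph{segment} is an element $(P,P',\ell)$ of $\Sigma=\mathcal P\times\mathcal P\times\mathbb T$. For $n\ge7$, put $L_n=2^n-10n$ and
\[
w_n(P,P')=M\{z:\gamma(z)=P,\ \gamma(z+L_n)=P'\},\qquad m_n=2^{-n}w_n\otimes\Leb .
\]
If $e\in P$ and $g\in P'$, the set measured here lies in $\mathcal U$. Its points have $\zeta\in S_r(g)$ for a fixed $r$, and $|g|=L_n+O(1)$ if it is non-empty. The shadow lemma and the growth estimate give
\begin{equation}\label{e:w}
w_n(P,P')\le Ce^{-L_n},\qquad\#\{P':w_n(P,P')>0\}\le Ce^{L_n}.
\end{equation}

For an invariant measure $\kappa$ on $\Sigma$, put $\|\kappa\|=\int\ind\{e\in P\}|P|^{-1}d\kappa$. The two marginals of an invariant measure on $\Sigma^2$ have equal norms, by the mass transport principle. Call a segment \emph{rare} if $w_n(P,P')<2^{-n}e^{-L_n}$. By \eqref{e:w},
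\begin{equation}\label{e:rare}
\|m_n\|\le C2^{-n},\qquad\|m_n|_{\mathrm{rare}}\|\le C4^{-n}.
\end{equation}

Compactify $\mathcal P$ by $\partial G$, and regard $\Sigma$ as a subset of the locally compact space
\[
\overline\Sigma=\big((\mathcal P\cup\partial G)^2\setminus\{(\xi,\xi):\xi\in\partial G\}\big)\times\mathbb T.
\]
Segments in a compact set $\mathcal K\subset\overline\Sigma$ pass within bounded distance of $o$. So a segment of length $L_n+O(1)$ is carried into $\mathcal K$ by at most $C_{\mathcal K}2^n$ group elements. Hence
\begin{equation}\label{e:K}
\kappa(\mathcal K)\le C_{\mathcal K}2^n\|\kappa\|\qquad\text{for every invariant }\kappa\le m_n .
\end{equation}

A Poisson process on $\Sigma$ with invariant intensity $\kappa$ is a factor of i.i.d.: superpose independent processes of intensities $\ind\{g\in P\}|P|^{-1}\kappa$, $g\in G$. An independent i.i.d.\ field can also supply independent marks to a Poisson process of intensity $m_n$. To do this, assign each segment to the element of $P$ with the least i.i.d.\ label. Then hand out the random variables stored at that element in order of $\ell\in[0,1)$.

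\subsection{Gluing}

Fix $n$ and put $\lambda=m_n/2$. To $z$, $\ell\in\mathbb T$ and $s\in[0,2^{-n}]$ associate the segments
\begin{gather*}
a=(\gamma(z),\gamma(z+L_n),\ell),\qquad b=(\gamma(z+L_{n+1}-L_n),\gamma(z+L_{n+1}),\ell+s),\\
a*b=(\gamma(z),\gamma(z+L_{n+1}),\ell).
\end{gather*}
Let $\pi_n$ be the image, under the map to $(a,b)$, of $2^{-n-1}M\otimes\Leb$ times the uniform law of $s$. Both marginals of $\pi_n$ equal $\lambda$, and its image under $*$ is $m_{n+1}$.

Write $\pi_n=k(a,b)\,\lambda(da)\lambda(db)$. By \eqref{e:w} at level $n+1$,
\[
k(a,b)\le C4^ne^{-L_{n+1}}/(w_n(a)w_n(b)).
\]
Since $L_{n+1}-2L_n=10(n-1)$, we get
\begin{equation}\label{e:k}
k(a,b)\le C16^ne^{-10n}\le C4^{-n}\qquad\text{if neither $a$ nor $b$ is rare.}
\end{equation}

\begin{lemma}\label{l:glue}
Let $\mathcal A,\mathcal B$ be independent Poisson processes of intensity $\lambda$. Using an independent i.i.d.\ field, one can equivariantly choose a segment $b(a)$ for each $a\in\mathcal A$ so that $\{(a,b(a))\}$ is Poisson of intensity $\pi_n$ and, with $\mathcal B'=\{b(a):a\in\mathcal A\}$,
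\[
\E\,\#\big((\mathcal B\triangle\mathcal B')\cap\mathcal K\big)\le C_{\mathcal K}2^{-n}\qquad\text{for compact }\mathcal K\subset\overline\Sigma .
\]
\end{lemma}

\begin{proof}
We use soft local times \cite{PT}. Extend $\mathcal B$ to a Poisson process $\widehat{\mathcal B}$ on $\Sigma\times(0,\infty)$ of intensity $\lambda\otimes\Leb$, whose points of height at most $1$ project to $\mathcal B$. Give the points of $\mathcal A$ independent uniform times, and treat them in order of time, starting from the function $h=0$ on $\Sigma$. When $a$ is treated, replace $h$ by $h+t_ak(a,\cdot)$, where $t_a$ is least such that the graph reaches a new point of $\widehat{\mathcal B}$. Let $b(a)$ be the projection of that point.

Two points of $\mathcal A$ interact only if they lie within a distance depending on $n$. The expected number of chains of $j$ successive interactions with decreasing times, starting at a given point, is at most $C_n^j/j!$. So each choice depends on finitely many earlier ones, and the procedure is well defined and equivariant.

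By \cite[Proposition~4.1]{PT}, at each step $t_a$ is a standard exponential variable, $b(a)$ has law $k(a,\cdot)\lambda$, the points above the graph again form a Poisson process, and these three objects are independent. Apply this successively on finite subsets of $\mathcal A$ closed under the above dependence. We find that, given $\mathcal A$, the pairs $(t_a,b(a))$ are independent. This proves the first assertion.

The final function is $h(b)=\sum_at_ak(a,b)$, and $\mathcal B\setminus\mathcal B'$ has intensity $\kappa(db)=\E(1-h(b))_+\,\lambda(db)$. So does $\mathcal B'\setminus\mathcal B$, because $\mathcal B$ and $\mathcal B'$ both have intensity $\lambda$. Suppose $b$ is not rare. The part of $h(b)$ coming from non-rare $a$ has mean $1-\int_{\mathrm{rare}}k(a,b)\lambda(da)$. Its variance is $2\int_{\text{non-rare}}k(a,b)^2\lambda(da)$, which is at most $C4^{-n}$ by \eqref{e:k}. Hence, for all $b$,
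\[
\E(1-h(b))_+\le\ind\{b\text{ rare}\}+\int_{\mathrm{rare}}k(a,b)\,\lambda(da)+C2^{-n}.
\]
By \eqref{e:rare} and mass transport, $\|\kappa\|\le C4^{-n}$. Now apply \eqref{e:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Start with a Poisson process $\Pi_7$ of intensity $m_7$. Given $\Pi_n$, split it by fair coins into $\mathcal A$ and $\mathcal B$, apply Lemma~\ref{l:glue} with fresh randomness, and put $\Pi_{n+1}=\{a*b(a):a\in\mathcal A\}$. Each $\Pi_n$ is Poisson of intensity $m_n$, and all are factors of a single i.i.d.\ field.

Let $\phi$ be a compactly supported function on $\overline\Sigma$. Suppose that it is Lipschitz in $\ell$, and that it changes by at most $Ce^{-\e R}$ when an endpoint is replaced by one having Gromov product at least $R$ with it. Lipschitz functions for a visual metric on the compactification supply a countable family of such $\phi$ that determines vague convergence. By Lemma~\ref{l:glue},
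\[
\E|\Pi_{n+1}(\phi)-\Pi_n(\phi)|\le\int|\phi(a*b)-\phi(a)-\phi(b)|\,d\pi_n+C2^{-n}.
\]

Write the integral in terms of $z=(\xi,\zeta,t)$. The integrand vanishes unless $(\xi|\zeta)\le C$ and $-L_{n+1}-C\le t\le C$. Discard the $t$ for which $0$ is within distance $n$ of $t$, of $t+L_{n+1}$, or of the gap $[t+L_n,t+L_{n+1}-L_n]$. These form a set of length $O(n)$, and contribute $O(n2^{-n})$.

For the other $t$, and large $n$, one of $a,b$ lies outside the support of $\phi$. The other shares an endpoint with $a*b$. Its remaining endpoint has Gromov product at least $n-C$ with that of $a*b$, and its label is within $2^{-n}$ of $\ell$. So the integral is $O(n2^{-n}+e^{-\e n})$, which is summable in $n$. Hence $\Pi_n$ almost surely converges vaguely on $\overline\Sigma$. The limit $\Pi$ is a factor of i.i.d., since $G$ acts on $\overline\Sigma$ by homeomorphisms.

To identify $\Pi$, note that
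\[
m_n(\phi)=2^{-n}\iiint\phi\big(\gamma(\xi,\zeta,t),\gamma(\xi,\zeta,t+L_n),\ell\big)\,dt\,d\ell\,d\mubms .
\]
The integrand vanishes unless $(\xi|\zeta)\le C$ and $-L_n-C\le t\le C$. It is within $Ce^{-\e n}$ of $\phi(\xi,\zeta,\ell)$ when $-L_n+n\le t\le-n$. As $L_n/2^n\to1$, we get $m_n\to\mubms\otimes\Leb$ vaguely. So $\Pi$ is the Poisson process on $\partial^2G\times\mathbb T$ with this intensity.

Countably many independent copies of $\Pi$ give the Poisson process on $\partial^2G\times\R$, where $G$ acts trivially on $\R$. Since $\mubms$ is invariant, this is the Maharam extension of the double boundary. By \eqref{e:lepage}, the stable fields in the theorem are factors of this process.
\end{proof}

\noindent{\bf Open Problems:} The results above leave the following questions open.\\
1) Are the double boundary fields of Theorem~\ref{t:C} isomorphic to i.i.d.\ fields?\\
2) Can mixing be weakened to ergodicity in Theorem~\ref{t:rigid}?\\
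3) Does Theorem~\ref{t:A} hold for higher rank lattices acting on flag manifolds, or for mapping class groups acting on projective measured laminations?\\
4) For a free group, does $M(\Y)$ depend on the metric defining the boundary field?

\end{document}
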